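# Liouville's equation at corners, cusps and Lipschitz singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Shen approximated the large solution of Δu = e^{2u} near a C² corner of angle μπ, 0 < μ < 2, with an error at most C_μ d, where d is the distance to the boundary. We prove a sharp estimate for all μ ∈ [0,2], including cusps and slits, with constants independent of the angle. For μ > 0 we compute the next term; at μ = 2 it shows that the O(d) estimate fails by exactly a logarithm. We also prove a comparison theorem that gives the error O(d) at arbitrary Lipschitz singularities in every dimension.

## 1. Introduction

For a domain $\Omega\subset\mathbb R^n$, $n\ge2$, let $u_\Omega$ be the largest solution of
$$\Delta u+\tfrac{n-2}{2}|\nabla u|^2=\tfrac n2e^{2u}.\tag{1}$$
For $n=2$ this is Liouville's equation, and $e^{u_\Omega}|dz|$ is the hyperbolic metric. For $n\ge3$, $e^{(n-2)u_\Omega/2}$ is the Loewner–Nirenberg solution. In a bounded Lipschitz domain, $u_\Omega$ is the only solution that blows up on $\partial\Omega$. We write $d=\operatorname{dist}(z,\partial\Omega)$ and $r=|z|$.

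### Known results

Han and Shen [HS1] considered two $C^2$ arcs meeting at $0$ at an angle $\mu\pi$, with $0<\mu<2$. They proved
$$|u_\Omega-f_\mu|\le C_\mu d,\qquad f_\mu=-\log\Big(\mu r\sin\frac{\arcsin(d/r)}{\mu}\Big),\tag{2}$$
where the polar angle replaces $\arcsin(d/r)$ on the set $d=r$. They stated a $C^{1,\alpha}$ version without proof.

Higher-order expansions are known at smooth boundary points [K] and in exact sectors and cones [J, HJS]. For $n\ge3$, Han and Shen [HS2] treated $C^{1,1}$ hypersurfaces meeting at $0$ with independent normals. They obtained the error $O(r)$, rather than $O(d)$, relative to the tangent cone. Comparison with the tangent cone was extended to curved backgrounds in [SW], and to asymptotically conical Lipschitz domains in [SWX].

For the Riemann map, expansions at a fixed positive angle, including logarithmic terms, go back to Lehman [Le] and Wigley [Wi]. Their remainders are measured by the distance to the vertex. For its asymptotics at cusps, see [Wa, KL].

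### New results in the plane

We say that $\Omega\subset\mathbb C$ has a *$C^{k,\alpha}$ corner with data $(r_0,M)$* if
$$\Omega\cap B_{r_0}=\{re^{i\theta}:0<r<r_0,\ \theta_1(r)<\theta<\theta_2(r)\}.$$
Here the $\theta_j$ are continuous on $[0,r_0]$, we have $0<\theta_2-\theta_1\le2\pi$ for $r>0$, and the arcs $\sigma_j(r)=re^{i\theta_j(r)}$ have $C^{k,\alpha}[0,r_0]$ norm at most $M$. Every regular $C^{k,\alpha}$ arc issuing from $0$ has such a parametrization near $0$.

The angle is $\mu\pi=\theta_2(0)-\theta_1(0)$. The case $\mu=0$ includes cusps of any order, even infinite order. The case $\mu=2$ includes slits and inward cusps.

Let $\Gamma_j=\{\log r+i\theta_j(r)\}$. For $z\in\Omega$ near $0$, take the value of $\log z$ between these two curves and set
$$\delta_j=\operatorname{dist}(\log z,\Gamma_j),\qquad m=\frac{\delta_1+\delta_2}{\pi},\qquad t_j=\frac{\delta_j}{m},\qquad F(z)=-\log(m\,r\sin t_1).$$
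Note that $t_1+t_2=\pi$. In an infinite sector, $F$ is the exact solution.

**Theorem 1 (all angles, uniformly).** *Let $\Omega$ have a $C^{1,\alpha}$ corner, with $0<\alpha\le1$ and $0\le\mu\le2$. There are $r_1,C>0$, depending only on $\alpha,r_0,M$, such that in $\Omega\cap B_{r_1}$*
$$|u_\Omega-F|\le\begin{cases}Cd^\alpha,&\alpha<1,\\[1mm] Cd+C\dfrac{d^2}{r}\min\Big\{\dfrac1{2-\mu},\ \log\dfrac1r\Big\},&\alpha=1.\end{cases}$$

For a $C^{2,\alpha}$ corner, let $\kappa_j$ be the curvature of $\sigma_j$ at $0$. Let $k_j=k_j(z)$ be the curvature of $\Gamma_j$ at a point nearest to $\log z$. Both are positive when the curve bends toward the domain, and $k_j=\frac12\kappa_jr+O(r^{1+\alpha})$. Define
$$B_\mu(t)=\frac{\mu\cos\mu(\pi-t)+\cot t\,\sin\mu(\pi-t)}{\sin\mu\pi},\qquad A_\mu=\frac{B_\mu-B_0}{\mu^2}.$$
The singularities of $B_\mu$ at $\mu=0$ and $\mu=1$ are removable.

**Theorem 2 (the next term).** *Let $\Omega$ have a $C^{2,\alpha}$ corner, $0<\alpha<1$. The following hold near $0$, with constants depending only on $\mu,\alpha,r_0,M$.*

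*(a) If $0<\mu<2$, then*
$$u_\Omega=F+m\big[k_1A_\mu(t_1)+k_2A_\mu(t_2)\big]+O\big(d^{1+\alpha}+d^2r^{2/\mu-2}\ell\big),$$
*where $\ell=\log(1/r)$ if $(1+\alpha)\mu=2$, and $\ell=1$ otherwise. In particular, the remainder is $O(d^{1+\alpha})$ when $(1+\alpha)\mu<2$.*

*(b) If $\mu=2$, then*
$$u_\Omega=F+\frac{\kappa_1+\kappa_2}{4\pi}\,r\log\frac1r\,\sin^2t_1+O(d).$$

Section 3.4 shows that Theorem 1 and the powers in the remainder in (a) are sharp.

### New results in all dimensions

For $\varphi:\mathbb R^{n-1}\to\mathbb R$, put $D_\varphi=\{x_n>\varphi(x')\}$.

**Theorem 3 (arbitrary Lipschitz singularities).** *For $n\ge2$ and $L\ge1$ there are $\varepsilon,C>0$ with the following property. Let $\varphi_1,\varphi_2$ be $L$-Lipschitz, and let $\Omega_j\cap B_R(z)=D_{\varphi_j}\cap B_R(z)$. Suppose that*
$$0<h:=z_n-\varphi_1(z')\le z_n-\varphi_2(z')\le2h\le R/2.$$
*Put $H(s)=\sup_{|x'-z'|\le s}|\varphi_1-\varphi_2|$. Then*
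$$|u_{\Omega_1}(z)-u_{\Omega_2}(z)|\le C\Big(\frac hR\Big)^{1+\varepsilon}+C\sum_{k\ge0,\ 2^kh\le R}2^{-k(1+\varepsilon)}\,\frac{H(2^kh)}{2^kh}.$$

No tangent cone is assumed to exist, and the singular points may be dense. The gain $\varepsilon$ is what makes the sum $O(h)$ when $H(s)=O(s^2)$.

**Corollary 4.** *Let $\Phi$ be a $C^{1,\alpha}$ diffeomorphism, $0<\alpha\le1$. For $z=\Phi(\xi)$, let $D^z$ be the image of a domain $D$ under the affine map $x\mapsto z+D\Phi(\xi)(x-\xi)$.*

*(a) Let $n\ge2$, and let $D$ be a Lipschitz epigraph with $0\in\partial D$. Suppose that $\Phi(0)=0$, $D\Phi(0)=I$, and $\Omega$ coincides with $\Phi(D)$ near $0$. Then, for $z\in\Omega$ near $0$,*
$$|u_\Omega(z)-u_{D^z}(z)|\le Cd^\alpha .$$

*(b) Let $n=2$, let $D$ be any bounded simply connected domain, let $\Phi$ be defined on the whole plane, and let $\Omega=\Phi(D)$. For $d<1/2$, the same bound holds if $\alpha<1$, and the bound $Cd\log(1/d)$ holds if $\alpha=1$.*

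Taking $D$ to be a cone and $\alpha=1$, part (a) improves the error $O(r)$ of [HS2] to $O(d)$, by letting the model cone vary with $z$. Section 4.3 recovers both (2) and the $O(r)$ estimate.

## 2. Perturbed strips

We use three standard facts.

- **Beurling's projection theorem** [GM, Ch. III]. If a relatively closed subset of the unit disc $\mathbb D$ meets every circle $|\zeta|=s$ with $a\le s<1$, its harmonic measure at $0$ is at least $\frac2\pi\arcsin\frac{1-a}{1+a}$.
- **Ahlfors' estimate** [GM, Ch. IV]. In a domain between two graphs, with vertical width $\vartheta(x)$, the harmonic measure of the end $x=x_1$ at a point of abscissa $x_0<x_1$ is at most $\frac8\pi\exp(-\pi\int_{x_0}^{x_1}dx/\vartheta)$.
- **Boundary gradient estimate** [GT, §8.11]. A harmonic function that vanishes on a $C^{1,\alpha}$ boundary arc has its gradient bounded near the arc by a constant times its supremum.

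**Lemma 5.** *Let $Q$ be a simply connected subdomain of a hyperbolic plane domain $\Omega$. Suppose that the harmonic measure $\omega$ of $\partial Q\cap\Omega$ in $Q$ at $z$ is at most $1/2$. Then $0\le u_Q(z)-u_\Omega(z)\le C\omega^2$, with $C$ absolute.*

*Proof.* Take a covering $\mathbb D\to\Omega$ that sends $0$ to $z$. Let $\tilde Q$ be the component of the preimage of $Q$ containing $0$. It is mapped conformally onto $Q$, and its harmonic measure $\tilde\omega$ at $0$ satisfies $\tilde\omega(\partial\tilde Q\cap\mathbb D)\le\omega$. Put $a=\operatorname{dist}(0,\partial\tilde Q)$. The formula for the conformal radius gives
$$u_Q(z)-u_\Omega(z)=u_{\tilde Q}(0)-u_{\mathbb D}(0)=\int_{\partial\tilde Q}\log\frac1{|\zeta|}\,d\tilde\omega\le\omega\log\frac1a .$$
Since $\tilde Q$ is simply connected, its complement meets every circle of radius $s\in[a,1)$. Beurling's theorem gives $\frac{1-a}{1+a}\le\sin\frac{\pi\omega}2$, and hence $\log(1/a)\le C\omega$. ∎

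The next lemma is a length–area inequality in the spirit of Teichmüller and of Reich–Walczak [RW].

**Lemma 6.** *Let $\Phi:D\to D'$ be a $C^1$ diffeomorphism between simply connected proper subdomains of $\mathbb C$, with $\Phi(z)=z$ and $D\Phi(z)=I$. Let $G\sim-\log|\zeta-z|$ be the Green function of $D$, and put $\mathcal A=\det D\Phi\,(D\Phi^TD\Phi)^{-1}$. If $\mathcal A$ is bounded and $|\mathcal A-I||\nabla G|^2$ is integrable, then*
$$\frac1{2\pi}\int_D\langle(I-\mathcal A^{-1})\nabla G,\nabla G\rangle\le u_{D'}(z)-u_D(z)\le\frac1{2\pi}\int_D\langle(\mathcal A-I)\nabla G,\nabla G\rangle .$$

*Proof.* Call the two bounds $I_-$ and $I_+$. The ring $R_T=\{0<G<T\}$ satisfies $\int_{R_T}|\nabla G|^2=2\pi T$. Write the capacity of $\Phi(R_T)$ as $2\pi/T'$.

Near $z$ we have $G=-\log|\zeta-z|+\log2-u_D(z)+o(1)$, and the same formula holds for $D'$. Monotonicity of capacity therefore gives
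$$T'=T+u_D(z)-u_{D'}(z)+o(1)\qquad(T\to\infty).$$

By a change of variables, $2\pi/T'$ is the minimum of $\int_{R_T}\langle\mathcal A\nabla f,\nabla f\rangle$ over functions $f$ with the same boundary values as $G/T$. Testing with $G/T$ gives $T'\ge T-I_++o(1)$.

Conversely, integration along the Green lines shows that every admissible $f$ satisfies $\int_{R_T}\nabla f\cdot\nabla G=2\pi$. By Cauchy–Schwarz,
$$4\pi^2\le\frac{2\pi}{T'}\int_{R_T}\langle\mathcal A^{-1}\nabla G,\nabla G\rangle .$$
Thus $T'\le T-I_-+o(1)$. ∎

We now derive Hadamard's variational formula for a strip, with a weighted quadratic remainder. Put
$$K(x,t)=\frac{\sin^2t}{2\pi(\cosh x-\cos t)^2},\qquad W(x)=\begin{cases}\dfrac{t^2}{|x|(x^2+t^2)},&|x|\le1,\\[2mm] t^2e^{-2|x|},&|x|>1.\end{cases}$$
For $0<t\le\pi/2$,
$$\min(|x|,1)K(x,t)\le CW(x),\qquad K(x,\pi-t)\le Ct^2e^{-2|x|}\le CW(x).\tag3$$

**Lemma 7.** *There are absolute constants $c_0,N_0>0$ with the following property. Let $N\ge N_0$, and let $q_1,q_2\in C^1[-N,N]$ satisfy*
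$$q_1(0)=q_1'(0)=0,\quad|q_j|+|q_j'|\le c_0,\quad\int_{-N}^N|q_j|\le1,\quad[q_1']_{C^\alpha[-1,1]}\le1 .$$
*Let $Q=\{x+iy:|x|<N,\ q_1(x)<y<\pi-q_2(x)\}$. Suppose that $\Psi\in C(\overline Q)$ maps $Q$ conformally into $\Omega$ and maps the two graphs into $\partial\Omega$. Then, for $0<t\le\pi/2$,*
$$u_\Omega(\Psi(it))+\log\big(|\Psi'(it)|\sin t\big)=\int_{-N}^N\big[K(x,t)q_1+K(x,\pi-t)q_2\big]dx+\mathcal E,$$
*where*
$$|\mathcal E|\le C_\alpha t^2e^{-2N}+C\int_{-N}^N\big[W\,(q_1^2+q_1'^2)+t^2e^{-2|x|}(q_2^2+q_2'^2)\big]dx .$$

*Proof. Localization.* Multiply the $q_j$ by a cutoff that equals $1$ on $[1-N,N-1]$, is supported in $(-N,N)$, and has bounded derivative. This changes the integrals by $O(t^2e^{-2N})$. Let $S$ be the infinite strip between the new graphs, and let $Q'=Q\cap\{|x|<N-1\}$.

By Ahlfors' estimate and $\int|q_j|\le1$, the harmonic measure of the two ends of $Q'$ is at most $Ce^{-N}$ where $|x|\le1$. By the boundary gradient estimate, its value at $it$ is at most $C_\alpha te^{-N}$. Apply Lemma 5 to $Q'\subset S$ and to $\Psi(Q')\subset\Omega$. This gives
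$$u_\Omega(\Psi(it))+\log|\Psi'(it)|=u_S(it)+O(t^2e^{-2N}).$$

*Deformation.* Let $\Sigma=\{0<y<\pi\}$, so that $u_\Sigma(it)=-\log\sin t$. Its Green function with pole $it$ satisfies
$$|\nabla G(\zeta)|=\frac{\sin t}{|\cosh\zeta-\cos t|}=\frac{\sin t}{2\,|\sinh\frac{\zeta-it}2\,\sinh\frac{\zeta+it}2|}.$$
Consequently,
$$\int_0^\pi|\nabla G|^2dy\le CW(x),\qquad|\nabla G|^2\le Ct^2e^{-2|x|}\quad\text{for }y\ge2\pi/3.\tag4$$

Choose a smooth function $\chi(y)$ that equals $1$ for $y\le2\pi/3$ and $0$ near $\pi$. Put
$$f=\chi(y)q_1(x)-(1-\chi(y))q_2(x),\qquad\Phi(x,y)=(x,y+f).$$
For small $c_0$, the map $\Phi:\Sigma\to S$ satisfies the hypotheses of Lemma 6 at $it$. Both $\mathcal A-I$ and $I-\mathcal A^{-1}$ equal
$$\begin{pmatrix}f_y&-f_x\\-f_x&-f_y\end{pmatrix}+O(|\nabla f|^2).$$
Therefore
$$u_S(it)+\log\sin t=\frac1{2\pi}\int_\Sigma\nabla f\cdot Y+O\Big(\int_\Sigma|\nabla f|^2|\nabla G|^2\Big),\qquad Y=(-2G_xG_y,\ G_x^2-G_y^2).$$
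By (4), the error term has the required bound.

The field $Y$ is divergence free away from $it$. The pole contributes nothing to the divergence theorem, because $f=O(|\zeta-it|^{1+\alpha})$ and $Y=O(|\zeta-it|^{-2})$ there. Hence
$$\int_\Sigma\nabla f\cdot Y=\int\big[q_1G_y^2(x,0)+q_2G_y^2(x,\pi)\big]dx.$$
Finally, $G_y^2(x,0)=2\pi K(x,t)$ and $G_y^2(x,\pi)=2\pi K(x,\pi-t)$. ∎

## 3. Corners and cusps

### 3.1. Reduction to a strip

In this subsection the corner is $C^{1,\alpha}$, $r$ is small, and constants depend only on $\alpha,r_0,M$.

The inclination of $\Gamma_j$ above the abscissa $\log R$ is $\phi_j(R)=\arg(\sigma_j'(R)/\sigma_j(R))$. The function $\sigma_j(R)/R=\int_0^1\sigma_j'(sR)\,ds$ has modulus one. So $\phi_j$ has bounded $C^{0,\alpha}$ norm, and $\phi_j(0)=0$. For a $C^{2,\alpha}$ corner, $\phi_j$ has bounded $C^{1,\alpha}$ norm. We shrink $r_0$ so that $|\phi_j|\le1/100$.

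By symmetry, assume that $\delta_1\le\delta_2$. Let $P\in\Gamma_1$ be nearest to $\log z$, and let $\beta=O(r^\alpha)$ be the inclination at $P$. The normal at $P$ passes through $\log z$ and meets $\Gamma_2$ at a distance $\pi\nu$ from $P$, where $\nu=\mu+O(r^\alpha)$. Put
$$\Psi(Z)=\exp(P+\nu e^{i\beta}Z),\qquad t=\delta_1/\nu,\qquad b=\nu r .$$
Since $\delta_1\le\delta_2\le\pi\nu-\delta_1$, we have
$$0<t\le\pi/2,\qquad\Psi(it)=z,\qquad|\Psi'(it)|=b,\qquad d\asymp r\delta_1=bt.$$

In the coordinate $Z=x+iy$, the curves $\Gamma_j$ become graphs $y=q_1(x)$ and $y=\pi-q_2(x)$, with $q_1(0)=q_1'(0)=q_2(0)=0$. The map $\Psi$ is injective between them, because $\theta_2-\theta_1\le2\pi$.

Let $R_j(x)$ be the value of $|\Psi|$ on the $j$-th graph. Then $R_j(0)=r(1+O(r^\alpha))$, and
$$q_j'=(-1)^{j-1}\tan\big(\phi_j(R_j)-\beta\big),\qquad(\log R_j)'=\frac{\nu\cos\phi_j}{\cos(\phi_j-\beta)}=\nu\,(1+O(r^\alpha)).\tag5$$
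For a small constant $c_1$, set
$$\lambda=\max(\mu,\tfrac12),\qquad N=\lambda^{-1}\log(c_1/b),\qquad E(x)=b(e^{\lambda|x|}-1).$$
We claim that
$$|R_j(x)-R_j(0)|\le CE(x)\le Cc_1\qquad(|x|\le N).\tag6$$
By (5), the left side is at most $Cr(e^{\nu'|x|}-1)$, where $\nu'=\nu(1+Cr^\alpha)$. If $\nu'\le\lambda$, convexity gives $e^{\nu'|x|}-1\le(\nu'/\lambda)(e^{\lambda|x|}-1)$. Otherwise $b\asymp r$ and $(\nu'-\lambda)N\le Cr^\alpha\log(1/r)\le1$. In both cases (6) follows. For small $c_1$, it also shows that $R_j$ stays below $r_0$, so both graphs exist on all of $[-N,N]$.

Write $\gamma=q_2'(0)$, $p_1=q_1$ and $p_2=q_2-\gamma x$. By (5) and (6),
$$|\gamma|\le Cr^\alpha,\qquad|p_j'|\le CE^\alpha,\qquad|p_j|\le C\min(|x|,1)E^\alpha.\tag7$$

Uniformity at small angles comes from the following Glaeser-type inequality:
$$\gamma^2\le Cb^\alpha.\tag8$$
If $\nu\ge r$, it follows from (7). If $\nu<r$, then $b^{-1/2}\le1/\nu$. By (5), both graphs then exist for $|x|\le b^{-1/2}$. On that interval $|R_j(x)-R_j(0)|\le Cb^{1/2}$, and so $|p_j'|\le Cb^{\alpha/2}$. The graphs do not meet, so $\gamma x+p_1+p_2<\pi$. Taking $x=\pm b^{-1/2}$ proves (8).

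In particular, $|\gamma|N^2\to0$ uniformly as $r\to0$. Also $[q_1']_{C^\alpha[-1,1]}\le Cb^\alpha$. Thus Lemma 7 applies if we choose first $c_1$ and then $r$ small.

It remains to compare $F$ with $-\log(b\sin t)$. On $|x|\le\pi$ we have $q_2'^2\le C\eta$, where $\eta=\gamma^2+b^{2\alpha}$. So the distance $\delta_2/\nu$ from $it$ to the upper graph is $(\pi-t)(1+O(\eta))$. Hence
$$m=\nu\,(1+O(\eta)).\tag9$$
With $\delta_1$ fixed, $\nu\,\partial_\nu\log(\nu\sin(\delta_1/\nu))=1-t\cot t=O(t^2)$. Therefore $F=-\log(b\sin t)+O(\eta t^2)$.

Put $I_a=\int_0^NWE^a\,dx$. This quantity decreases in $a$, and $t^2b^a\le CI_a$. Since $K$ is even in $x$, the term $\gamma x$ drops out of the linear part of Lemma 7. We obtain
$$u_\Omega(z)-F(z)=\int_{-N}^N\big[K(x,t)p_1+K(x,\pi-t)p_2\big]dx+O\big(t^2\gamma^2+t^2b^{2/\lambda}+I_{2\alpha}\big).\tag{10}$$
For $0<a<2$, the definition of $W$ gives
$$I_a\le C_a(bt)^a+t^2b^a\int_1^Ne^{(a\lambda-2)x}dx.\tag{11}$$

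### 3.2. Proof of Theorem 1

By (3) and (7), the integral in (10) is $O(I_\alpha)$. By (8) and $2/\lambda\ge1$, the error term is $O(I_\alpha)$ as well.

If $\alpha<1$, then $\alpha\lambda-2\le2\alpha-2<0$. So (11) gives $I_\alpha\le C(bt)^\alpha\le Cd^\alpha$.

If $\alpha=1$, then (11) gives
$$I_1\le Cd+t^2b\min\{(2-\lambda)^{-1},N\}.$$
For $\mu\le1$ this is $O(d)$. For $\mu>1$ we have $\lambda=\mu$, $t^2b\asymp d^2/r$ and $N\le C\log(1/r)$. This gives the stated bound. ∎

### 3.3. Proof of Theorem 2

For $0<\mu<1$, the Poisson formula for $e^{\mu x}\sin\mu(\pi-y)$ in the strip gives
$$\int_{\mathbb R}\frac{e^{\mu x}\,dx}{\cosh x-\cos t}=\frac{2\pi\sin\mu(\pi-t)}{\sin t\,\sin\mu\pi}.$$
Differentiating in $t$ and continuing analytically in $\mu$, we get $\int K(x,t)e^{\mu x}dx=B_\mu(t)$ for $|\mu|<2$. Hence
$$A_\mu(t)=\mu^{-2}\int_{\mathbb R}K(x,t)(\cosh\mu x-1)\,dx>0.\tag{12}$$
The explicit formula shows that $A_\mu$ is smooth on $[0,\pi]$. As $t\to0$, it gives $A_\mu(t)=t/2+O(t^2)$ and $A_\mu(\pi-t)=O(t^2)$.

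Now use Section 3.1 with Hölder exponent $1$, and allow constants to depend on $\mu>0$. Then
$$b\asymp r,\qquad\nu=\mu+O(r),\qquad\gamma=O(r),\qquad m=\nu+O(r^2).$$
The curvature of $\Gamma_j$ above $\log R$ is $Ra_j(R)$, where $a_j=(-1)^{j-1}\phi_j'\cos\phi_j\in C^{0,\alpha}$ and $a_j(0)=\kappa_j/2$. For $|x|\le N$ we therefore have
$$p_j''=\nu R_ja_j(R_j)(1+q_j'^2)^{3/2},\qquad R_j(x)=R_j(0)e^{\mu x}(1+O(r|x|)).$$

At $x=0$, the quantity $R_1a_1(R_1)$ equals $k_1$. The quantity $R_2a_2(R_2)$ at $x=0$ equals $k_2+O(r^{1+\alpha})$, because the nearest point of the upper graph has $x=O(r)$. Also $r|x|\le CE$, $|q_1'|\le CE$ and $|q_2'|\le C(r+E)$. Together with (6), these facts give
$$|p_1''-\nu k_1e^{\mu x}|\le Cre^{\lambda|x|}E^\alpha,\qquad|p_2''-\nu k_2e^{\mu x}|\le C(re^{\lambda|x|})^{1+\alpha}.$$

Integrate twice. Then $p_j$ differs from $\nu k_j\mu^{-2}(e^{\mu x}-1-\mu x)$ by at most $C\min(|x|,1)E^{1+\alpha}$ for $j=1$, and by at most $C(re^{\lambda|x|})^{1+\alpha}$ for $j=2$. By (3) and (10),
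$$u_\Omega-F=\frac\nu{\mu^2}\int_{-N}^N\big[k_1K(x,t)+k_2K(x,\pi-t)\big](\cosh\mu x-1)\,dx+O\big(I_{1+\alpha}+t^2r^{2/\lambda}\big).\tag{13}$$
If $(1+\alpha)\mu<2$, then also $(1+\alpha)\lambda<2$, and (11) bounds the error by $Cd^{1+\alpha}$. Otherwise $\lambda=\mu$, and (11) bounds it by $C(d^{1+\alpha}+t^2r^{2/\mu}\ell)$. Since $t\asymp d/r$, this is the remainder stated in (a).

*Part (a).* Extending the integral in (13) to $\mathbb R$ costs $O(t^2re^{(\mu-2)N})=O(t^2r^{2/\lambda})$. By (12), the main term becomes
$$k_1\nu A_\mu(\delta_1/\nu)+k_2\nu A_\mu(\pi-\delta_1/\nu).$$
Its derivative in $\nu$ is $O(rt^2)$. Replacing $\nu$ by $m$ therefore costs $O(r^3t^2)$. This proves (a).

*Part (b).* For $\mu=2$, the error in (13) is $O(d)$. The contribution of $|x|\le1$ is $O(rt)=O(d)$. For $|x|\ge1$, each of the two kernels satisfies
$$\tfrac14K\cdot(\cosh2x-1)=\frac{\sin^2t}{4\pi}\big(1+O(e^{-|x|})\big).$$
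Moreover $2N=\log(1/r)+O(1)$, $\nu k_j=\kappa_jr+O(r^{1+\alpha})$ and $t_1=t(1+O(r^2))$. This proves (b). ∎

### 3.4. Sharpness

*Dependence on the angle.* Take $\kappa_1=\kappa_2=1$ and approach $0$ along the curve $t_1=\pi/2$. For $0<\mu<2$, Theorem 2 gives $(u_\Omega-F)/r\to\mu A_\mu(\pi/2)>0$. As $\mu\uparrow2$,
$$A_\mu(t)\sim\frac{\sin^2t}{2\pi(2-\mu)}.$$
So the factor $(2-\mu)^{-1}$ in Theorem 1 is necessary. Theorem 2(b) shows that the logarithm is necessary at $\mu=2$.

*The powers $d^\alpha$ and $d^{1+\alpha}$.* Let $\alpha<1$ and $k\in\{1,2\}$. In logarithmic coordinates, perturb one side of a sector by a small, compactly supported $q_1\le0$ that equals $-c|x|^{k+\alpha}$ near $x=0$. Lemma 7 gives $|u_\Omega-F|\asymp t^{k-1+\alpha}$ as $t\to0$. When $k=2$, both curvatures $k_j$ vanish at these points.

*The term $d^2r^{2/\mu-2}$.* In the sector of radius $R$, explicit conformal mapping gives
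$$u_\Omega-F=\frac12\log\Big(1+\frac{4s^2\sin^2t_1}{(1-s^2)^2}\Big),\qquad s=(r/R)^{1/\mu}.$$
The solutions for two different radii differ by an amount comparable to $d^2r^{2/\mu-2}$. Hence no approximation that depends only on the germ of $\Omega$ at $0$ can remove this term.

## 4. Lipschitz domains

### 4.1. A decay lemma

In Sections 4.1 and 4.2, constants depend only on $n$ and $L$ unless stated otherwise. Let $D=D_\varphi$ with $\varphi$ $L$-Lipschitz. Put
$$y(x)=x_n-\varphi(x'),\qquad u=u_D,\qquad\rho=e^{-u}.$$
Comparison with the explicit solutions inside and outside balls gives $\rho\asymp y$. Interior estimates then give $|\nabla u|\le C/y$.

Let $g=\rho^{-2}|dx|^2$ and $V=\frac{n(n+2)}4\rho^{-2}$. We have $\Delta_gf=\rho^2\Delta f-(n-2)\rho\nabla\rho\cdot\nabla f$. Equation (1) yields
$$(\Delta-V)(\rho^{1-n/2}f)=\rho^{-1-n/2}(\Delta_g-n)f,\tag{14}$$
$$\Delta_g\rho^a=a\rho^a\big[(a+1-\tfrac n2)|\nabla\rho|^2-\tfrac n2\big].\tag{15}$$

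Differentiating (1) shows that $J=-\rho^{1-n/2}\partial_nu$ solves $\Delta J=VJ$. Since $D+se_n\subset D$ for $s>0$, we have $J\ge0$. For a large constant $C_1$, the relation $\rho\asymp y$ gives $u(x)-u(x+C_1y(x)e_n)\ge1$. The mean value theorem and Harnack's inequality along this segment give the lower bound in
$$J\asymp y^{-n/2}.\tag{16}$$
The upper bound is the gradient estimate.

We also need the following fact.

(∗) *Let $f\ge0$ be subharmonic in $B_\tau(x)$. Suppose that $f$ vanishes outside $D$ and $f\le\Lambda y^{-n/2}$ in $D$. Then $f(x)\le C\Lambda\tau^{-n/2}$.*

Indeed, $f(x)^p\le C\tau^{-n}\int_{B_\tau(x)}f^p$ for every $p>0$ [HL, Theorem 4.1]. Take $p=1/n$ and integrate $y^{-1/2}$ along vertical lines.

**Lemma 8.** *There is $\varepsilon=\varepsilon(n,L)>0$ with the following property. Let $z\in D$ and $h=y(z)$. Suppose that $u+w$ solves (1) in $D\cap B_s(z)$, and that $|w|\le\min(C_0,\eta/y)$ there. Then*
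$$|w(z)|\le C(n,L,C_0)\,\frac\eta s\Big(\frac hs\Big)^{1+\varepsilon}.$$

*Proof.* We may assume that $s/h$ is large, since otherwise the bound $|w(z)|\le\eta/h$ suffices.

*Step 1: a linear subsolution.* By (1),
$$\Delta_gw+\tfrac{n-2}2|\nabla w|_g^2=\tfrac n2(e^{2w}-1).$$
Put $\Theta=e^{n|w|}-1$. Wherever $w\ne0$,
$$\Delta_g\Theta\ge\tfrac{n^2}2e^{n|w|}(1-e^{-2|w|})\ge ne^{n|w|}(1-e^{-n|w|})=n\Theta .$$
By (14), the function $v=\rho^{1-n/2}\Theta$ satisfies $\Delta v\ge Vv$ on $\{v>0\}$. Also $v\le C\eta y^{-n/2}$.

We claim that $v$ tends to zero on $\partial D\cap B_s(z)$. Since $|\nabla\rho|\le C$, formula (15) provides $a\in(\frac n2-1,\frac n2)$ and $a'>0$ such that
$$\Delta_g\rho^a\le0,\qquad\Delta_g\rho^{-a'}\le n\rho^{-a'}.$$
For $p\in\partial D$ we have $\rho\le C|x-p|$, and hence
$$\Delta_g|x-p|^n\le C\rho|x-p|^{n-1}\le n|x-p|^n+C\rho^n .$$
Suppose that $B_\tau(p)\Subset B_s(z)$. For large $C'$, the function $|x-p|^n+C'\rho^a$ is a supersolution of $\Delta_g-n$ in $D\cap B_\tau(p)$. Since $\Theta$ is bounded, the maximum principle gives
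$$\Theta\le C''(|x-p|^n+C'\rho^a)+\sigma\rho^{-a'}\qquad\text{for every }\sigma>0.$$
Here $C'$ and $C''$ depend on $\tau$, but not on $p$ or $\sigma$. Let $\sigma\to0$ and choose $p$ nearest to $x$. This gives $\Theta=O(y^a)$ locally, and the claim follows because $a>\frac n2-1$.

Extended by zero, $v$ is therefore subharmonic in $B_s(z)$. By (∗),
$$v\le C\eta s^{-n/2}\quad\text{in }B_{3s/4}(z).\tag{17}$$

*Step 2: the Green function.* Let $G$ be the Green function of $-\Delta+V$ in $D$ with pole $z$, obtained by exhausting $D$ with smooth bounded domains. It is at most the Green function of $-\Delta$. So $G$ vanishes continuously on $\partial D$, and $G\le Ch^{2-n}$ on $\partial B_{ch}(z)$. Extended by zero, it is subharmonic away from $z$.

Define
$$\langle x\rangle=\max(|x'-z'|,y(x)),\qquad S_\tau=\{x\in D:\langle x\rangle=\tau\},\qquad\mathcal M(\tau)=\sup_{S_\tau}G/J .$$
Apply the maximum principle in the exhausting domains and use (16). For $\tau\ge2h$ this gives
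$$\mathcal M(\tau)\le Ch^{2-n/2},\qquad G\le\mathcal M(\tau)J\quad\text{on }\{\langle x\rangle\ge\tau\}.$$
By (∗),
$$G\le C\mathcal M(\tau)\tau^{-n/2}\quad\text{on }\{\langle x\rangle\ge2\tau\}.\tag{18}$$
By (16) and (18), there is a small $c>0$ such that $G\le\frac12\mathcal M(\tau)J$ at all points of $S_{2\tau}$ with $y\le c\tau$.

Every other point of $S_{2\tau}$ can be joined to a point with $y=c\tau$ by a path of length at most $C\tau$ in $S_{2\tau}\cap\{y\ge c\tau\}$. Apply Harnack's inequality along this path to the nonnegative solution $\mathcal M(\tau)J-G$. It follows that $\mathcal M(\tau)J-G\ge c'\mathcal M(\tau)J$ on all of $S_{2\tau}$.

Thus $\mathcal M(2\tau)\le2^{-\varepsilon}\mathcal M(\tau)$ for some $\varepsilon(n,L)>0$. Iterating and using (18), we get
$$G\le Ch^{2-n/2}(h/s)^\varepsilon s^{-n/2}\quad\text{outside }B_{s/8}(z).\tag{19}$$

*Step 3: pairing.* Let $\chi\ge0$ be a cutoff that equals $1$ on $B_{s/4}(z)$, is supported in $B_{s/2}(z)$, and satisfies $|\nabla\chi|\le C/s$. For $\sigma>0$, the function $v_\sigma=(v-\sigma)_+$ is a locally Lipschitz weak subsolution of $\Delta-V$. Moreover, $\chi v_\sigma$ has compact support in $D$.

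Test the equation of $G$ with $\chi v_\sigma$, and test the inequality for $v_\sigma$ with $\chi G$. Subtracting gives
$$v_\sigma(z)\le\int\nabla\chi\cdot(v_\sigma\nabla G-G\nabla v_\sigma).$$
Both functions are nonnegative and subharmonic in the annulus $U=\{s/8<|x-z|<3s/4\}$. Caccioppoli's inequality bounds the right side by $Cs^{n-2}\sup_Uv\,\sup_UG$. Let $\sigma\to0$ and use (17) and (19):
$$v(z)\le C\eta s^{-2}h^{2-n/2}(h/s)^\varepsilon.$$
Since $|w(z)|\le Ch^{n/2-1}v(z)$, the lemma follows. ∎

### 4.2. Proof of Theorem 3

Write $u_\psi=u_{D_\psi}$. Comparison with balls gives $e^{-u_{\Omega_j}}\asymp x_n-\varphi_j(x')$ in $\Omega_j\cap B_{R/8}(z)$. So Lemma 8 with $\eta=CR$ yields
$$|u_{\Omega_j}(z)-u_{\varphi_j}(z)|\le C(h/R)^{1+\varepsilon}.\tag{20}$$

Next we use vertical translation, as in the uniqueness arguments of [HS2]. Suppose that $\psi,\tilde\psi$ are Lipschitz and $|\psi-\tilde\psi|\le\eta$. Then $D_\psi+\eta e_n\subset D_{\tilde\psi}$, so $u_{\tilde\psi}(x+\eta e_n)\le u_\psi(x)$. By the gradient estimate and symmetry,
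$$|u_\psi(x)-u_{\tilde\psi}(x)|\le\frac{C\eta}{x_n-\max(\psi,\tilde\psi)(x')}\quad\text{in }D_\psi\cap D_{\tilde\psi}.\tag{21}$$

Let $s_k=2^kh$, and let $k_*$ be the largest $k$ with $s_k\le R$. Choose a Lipschitz function $\chi$ with values in $[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Put
$$\psi_k=\varphi_1+\chi(|x'-z'|/s_k)\,(\varphi_2-\varphi_1).$$
Since $|\varphi_1-\varphi_2|\le h+2L|x'-z'|$, the functions $\psi_k$ are $CL$-Lipschitz. By (21),
$$|u_{\psi_0}(z)-u_{\varphi_1}(z)|\le CH(h)/h.$$

The functions $\psi_k$ and $\psi_{k+1}$ agree for $|x'-z'|\le s_k/2$, and they differ by at most $H(s_{k+1})$ everywhere. By (21), Lemma 8 applies with $s=s_k/2$ and $\eta=CH(s_{k+1})$. It gives
$$|u_{\psi_{k+1}}(z)-u_{\psi_k}(z)|\le C\,2^{-(k+1)(1+\varepsilon)}\,\frac{H(s_{k+1})}{s_{k+1}}.$$

Finally, $\psi_{k_*}=\varphi_2$ for $|x'-z'|\le R/4$. As in (20), this gives $|u_{\psi_{k_*}}(z)-u_{\varphi_2}(z)|\le C(h/R)^{1+\varepsilon}$. Adding these estimates proves the theorem. ∎

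The functions $u_{\Omega_j}$ entered the proof only through the equation and the comparison with balls. So the theorem also holds for any solutions that blow up on the boundaries of bounded domains $\Omega_j$.

### 4.3. Consequences

**Proof of Corollary 4.** Let $T$ be the affine map that defines $D^z$.

(a) Cut off $\Phi-\mathrm{id}$ outside a small ball, so that $\|D\Phi-I\|_\infty$ is small. Then $\Phi(D)$ and $D^z$ are epigraphs with uniformly bounded Lipschitz constants. For $p\in\partial D$,
$$|\Phi(p)-T(p)|\le C|\Phi(p)-z|^{1+\alpha}.$$
Hence the two heights of $z$ are comparable to $d$ and have ratio $1+O(d^\alpha)$. Also $H(s)\le Cs^{1+\alpha}$ for $s\ge h$. Theorem 3 bounds the difference of the solutions by
$$Ch^{1+\varepsilon}+Ch^\alpha\sum_{k\ge0}2^{-k(1+\varepsilon-\alpha)}\le Cd^\alpha.$$

(b) Apply Lemma 6 to $\Phi\circ T^{-1}:D^z\to\Omega$. For this map, $|\mathcal A^{\pm1}-I|\le C|\zeta-z|^\alpha$. Koebe's theorems give
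$$G\le C(d/|\zeta-z|)^{1/2},\qquad|\nabla G|\le C/|\zeta-z|\quad\text{for }|\zeta-z|\le cd,$$
where the first bound holds throughout $D^z$. With Caccioppoli's inequality, these imply
$$\int_{s<|\zeta-z|<2s}|\nabla G|^2\le C\min(1,d/s).$$
Summing $s^\alpha\min(1,d/s)$ over dyadic $s\le C$ gives the result. ∎

**The $O(r)$ estimate.** In the setting of (a), compare $D^z$ with the translate $D+z-\xi$. Here $H(s)\le Cr^\alpha s$ for $s\ge h$. Theorem 3 and Corollary 4 then give $|u_\Omega(z)-u_D(\Phi^{-1}z)|\le Cr^\alpha$. When $D$ is the tangent cone and $\alpha=1$, this is the estimate of [HS2].

**Estimate (2).** A $C^{1,\alpha}$ corner with $0<\mu<2$ is locally a Lipschitz epigraph. Fix a small $c>0$, and compare $\Omega$ with a sector of angle $\mu\pi$ chosen as follows.

- If $d\ge cr$, take the tangent sector at $0$.
- If $d<cr$, take a sector with one side tangent to $\partial\Omega$ at a point nearest to $z$. Place its vertex at distance exactly $r$ from $z$ and within $O(r^{1+\alpha})$ of $0$.

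In both cases $H(s)\le Cs^{1+\alpha}$ for $s\ge h$, and the solution in the sector equals $f_\mu(z)+O(d^\alpha)$ at $z$. Theorem 3 gives $|u_\Omega-f_\mu|\le C_\mu d^\alpha$. This proves (2) for $C^{1,1}$ arcs, and it proves the $C^{1,\alpha}$ version announced in [HS1].
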